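\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathabx,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spin}{\mathfrak{s}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\HMt}{\widecheck{\mathit{HM}}}

\begin{document}
\title[Floer homology and invariant theta characteristics]{A short proof of Lin's theorem on monopole Floer homology and invariant theta characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be an automorphism of a compact Riemann surface with quotient $\mathbb{P}^1$, and let $L$ be an invariant theta characteristic. F.~Lin showed that the monopole Floer chain complex of the mapping torus can be read off from the eigenvalues of $\varphi$ on $H^0(L)$. We give a simpler proof. We perturb the Chern-Simons-Dirac functional by a Morse smoothing of the Dirac spectral flow on the circle of flat connections, which need not be small. One integration by parts and one Poisson equation exclude irreducible critical points, and a comparison of index with energy excludes irreducible trajectories.
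\end{abstract}

\maketitle

\section*{Introduction}
Monopole Floer homology \cite{KM} can seldom be computed straight from the equations that define it. F.~Lin \cite{Lin1} found a family of mapping tori for which this is possible, and for which the answer comes from the classical geometry of curves. The purpose of this note is to simplify the proof of his theorem.

Let $\Sigma$ be a compact Riemann surface of genus at least $2$, and let $\varphi$ be an automorphism with $\Sigma/\varphi=\mathbb{P}^1$. Let $L$ be a $\varphi$-invariant theta characteristic, and fix one of the two lifts $\tilde\varphi$ of $\varphi$ to $L$ that respect the isomorphism $L^2\cong K$. These data give:
\begin{itemize}
\item the mapping torus $M_\varphi$, which has $b_1=1$, and the spin$^c$ structure $\spin_L$ underlying the spin structure defined by $(L,\tilde\varphi)$;
\item the eigenvalues $e^{\pi i r_1},\dots,e^{\pi i r_k}$ of $\tilde\varphi^*$ on $H^0(L)$, with multiplicities $m_1,\dots,m_k$. By Lemma \ref{noconj} we can arrange that $0<|r_1|<\dots<|r_k|<1$.
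\end{itemize}
We record the eigenvalues in a step function on the circle $\TT=\R/2\Z$,
\[
\nu(x)=\sum_{|r_j|<|x|}\operatorname{sgn}(r_j)\,m_j\qquad(-1\le x\le 1).
\]
As $x$ increases, $\nu$ jumps up by $m_j$ at $r_j$ and down by $m_j$ at $-r_j$.

The jumps cut $\TT$ into $2k$ open arcs. Form a set $P$ by marking one point in each arc. Form a set $Q$ by marking one point just beside each jump, on the side where $\nu$ is lower. If $k=0$, let $P$ and $Q$ be two distinct single points. The points of $P$ and $Q$ alternate around $\TT$. For $p\in P$, let $p^+,p^-\in Q$ be the next and the previous marked points, and let $\gamma_p^\pm$ be the corresponding arcs from $p$ to $p^\pm$. Note that $\nu(p^\pm)\le\nu(p)$.

We will identify $\TT$ with the circle of flat connections. The blown-up configuration space has the homotopy type of $\TT\times\mathbb{CP}^\infty$ \cite[Section 9.7]{KM}, so every local system on it comes from $\TT$. Write $\T_a$ for the tower $\Z[U,U^{-1}]/U\Z[U]$, graded so that $1$ has degree $a$ and $U$ has degree $-2$.

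\begin{thm}[Lin]\label{main}
There are a metric and an admissible perturbation on $M_\varphi$ such that, for every local system $\Gamma$, the chain complex of $\HMt_\bullet(M_\varphi,\spin_L;\Gamma)$ is, up to an overall grading shift,
\[
\check C=\bigoplus_{p\in P}\Gamma_p\otimes\T_{1-2\nu(p)}\ \oplus\ \bigoplus_{q\in Q}\Gamma_q\otimes\T_{-2\nu(q)} .
\]
The map $U$ acts by multiplication on each tower. The differential vanishes on the summands indexed by $Q$, and on the summand indexed by $p\in P$ it is
\begin{equation}\label{diff}
\check\partial(v\otimes\xi)=\Gamma(\gamma_p^+)v\otimes U^{\nu(p)-\nu(p^+)}\xi\ -\ \Gamma(\gamma_p^-)v\otimes U^{\nu(p)-\nu(p^-)}\xi ,
\end{equation}
where the two terms lie in the summands indexed by $p^+$ and $p^-$. In particular the complex, its homology and the $U$-action are explicitly determined by the eigenvalues of $\tilde\varphi^*$ on $H^0(L)$.
\end{thm}

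\begin{remark}
This is \cite[Theorem 0.1]{Lin1}. The complex displayed in \cite[Theorem 3.1]{Lin1} is obtained by taking $\Gamma=\Z$, grouping the towers that correspond under $x\mapsto-x$, and changing the signs of some generators.
\end{remark}

The homology has a closed form in terms of the sublevel sets $A_n=\{x\in\TT:\nu(x)<-n\}$.

\begin{cor}\label{homology}
For $n\in\Z$ and $i=0,1$ we have $\HMt_{2n+i}(M_\varphi,\spin_L;\Gamma)\cong H_i(\TT,A_n;\Gamma)$, and $U$ is induced by the inclusions $A_n\subset A_{n-1}$.
\end{cor}

The difficulty in Theorem \ref{main} is that the circle of reducible solutions is degenerate, and perturbing it may create irreducible solutions. Following the treatment of flat manifolds in \cite[Chapter 37]{KM}, the proof in \cite{Lin1} adds $-\frac\delta2\|\Psi\|^2+\varepsilon f$ to the functional, with $f$ a Morse function on $\TT$. It analyses the equations on the cover $S^1\times\Sigma$, locates the kernels of the Dirac operators before and after the shift by $\delta$, and excludes irreducible solutions by two successive limiting arguments in the blow-up, first as $\delta\to0$ and then as $\varepsilon\to0$.

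We work on $M_\varphi$ itself and add only $f$. A direct computation shows that there are no irreducible solutions whenever $f$ rises at the upward jumps of $\nu$ and falls at the downward ones (Proposition \ref{crit}). The cover, the parameters $\delta$ and $\varepsilon$, and both limiting arguments disappear. If in addition the critical values of $f$ follow those of $\nu$, there are no irreducible trajectories either (Proposition \ref{traj}). The differential and the $U$-action then come from a linear equation, for all coefficient systems at once. As in \cite{Lin1}, a final generic perturbation is needed for regularity. The Floer theory that we quote is general: the foundations of \cite{KM} and, to fix one sign, the non-vanishing of $\overline{\mathit{HM}}$.

\subsection*{Earlier work}
Lemma \ref{noconj} and its proof are Lin's, and Lemma \ref{kernel} is also in essence in \cite{Lin1}. Morse functions whose gradient follows the direction of the spectral flow were used by Lin \cite{Lin2} and by Lin and Lipnowski \cite{LL}. Those papers treat spectrally large manifolds with simple eigenvalue crossings, and they exclude irreducible solutions by a limiting argument as $\varepsilon\to0$. It is noted in \cite{LL} that irreducible trajectories do not affect the differential when $b_1=1$. Step 1 of Proposition \ref{crit} is a form of Witten's argument for K\"ahler surfaces \cite{Wit}, whose analogue for Seifert spaces is in \cite{MOY}. Step 2 is the complex gauge transformation familiar from vortex theory \cite{Bra}. The count of reducible trajectories is the simplest case of the coupled Morse theory of \cite[Chapter 33]{KM}, and Corollary \ref{homology} resembles N\'emethi's graded roots \cite{Nem}. Our contribution is to apply Steps 1 and 2 directly to the perturbed equations, and to choose the critical values of $f$ so that all trajectories are reducible.

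\subsection*{Structure of the paper}
Section \ref{prelim} identifies $\nu$ with the spectral flow. Section \ref{equations} shows that all critical points and trajectories are reducible. Theorem \ref{main} is proved in Section \ref{chain}, and the homology is computed in Section \ref{comp}.

\section{Preliminaries}\label{prelim}

The hypothesis on the quotient enters through the equality $H^1(\Sigma;\mathbb{C})^\varphi=H^1(\mathbb{P}^1;\mathbb{C})=0$. This gives $b_1(M_\varphi)=1$, as well as the following fact about the finite order operator $\tilde\varphi^*$.

\begin{lemma}[Lin]\label{noconj}
If $\zeta$ is an eigenvalue of $\tilde\varphi^*$ on $H^0(L)$, then $\bar\zeta$ is not. In particular $\zeta\ne\pm1$.
\end{lemma}
\begin{proof}
The product of eigensections for $\zeta$ and $\bar\zeta$ would be a non-zero invariant holomorphic $1$-form, and would define a non-zero class in $H^1(\Sigma;\mathbb{C})^\varphi$.
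\end{proof}

Choose any $\varphi$-invariant metric in the conformal class of $\Sigma$. Give
\[
M_\varphi=(\R\times\Sigma)\big/\,(t+1,z)\sim(t,\varphi(z))
\]
the product metric and orientation. We follow the conventions of \cite{KM} for Clifford multiplication $\rho$, so that $\rho(*\omega)=-\rho(\omega)$. The imaginary $1$-form $\theta=-i\,dt$ is parallel. Hence $J=\rho(\theta)$ is an involution of the spinor bundle $S$ that is parallel for every spin$^c$ connection. Its $\pm1$-eigenbundles $S^+$ and $S^-$ restrict to $L$ and $\bar L$ on each fibre.

A spinor on $M_\varphi$ is a path $\Psi(t)$ of spinors on $\Sigma$ with $\Psi(t+1)=\tilde\varphi^*\Psi(t)$. The Dirac operator $D_\Sigma=\sqrt2(\bar\partial+\bar\partial^*)$ of the fibre anticommutes with $J$, and its kernel is equivariantly isomorphic to $H^0(L)\oplus\overline{H^0(L)}$ (see \cite{Ati,Hit}).

Let $B_0$ be the spin connection. The connections $B_x=B_0+\pi x\,\theta$, for $x\in\TT$, represent the gauge classes of spin$^c$ connections with flat determinant. Their Dirac operators are
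\[
D_x=J(i\partial_t+\pi x)+D_\Sigma .
\]

\begin{lemma}\label{kernel}
The operator $D_x$ is invertible unless $x=\pm r_j$ for some $j$. The kernel of $D_{\pm r_j}$ has dimension $m_j$ and consists of sections of $S^\pm$. The spectral flow between invertible operators $D_x$ and $D_y$ is $\nu(y)-\nu(x)$.
\end{lemma}
\begin{proof}
We have $D_x^2=(i\partial_t+\pi x)^2+D_\Sigma^2$, a sum of squares of self-adjoint operators. So $\ker D_x$ consists of the spinors $e^{\pi ixt}\psi$ with $D_\Sigma\psi=0$ and $\tilde\varphi^*\psi=e^{\pi ix}\psi$. The eigenvalues of $\tilde\varphi^*$ are the $e^{\pi ir_j}$ on $H^0(L)$ and the $e^{-\pi ir_j}$ on its conjugate, and these two lists are disjoint by Lemma \ref{noconj}. This proves the first two claims. Finally, $D_y=D_x+\pi(y-x)J$. So as $y$ increases, $m_j$ eigenvalues cross zero upwards at $r_j$, and $m_j$ eigenvalues cross zero downwards at $-r_j$.
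\end{proof}

\section{The Seiberg-Witten equations on the mapping torus}\label{equations}

\subsection{Critical points}
For a spin$^c$ connection $B$, define $x(B)$ by requiring the harmonic part of $B-B_0$ to be $\pi x(B)\theta$. Let $\mathcal{L}$ be the Chern-Simons-Dirac functional based at $B_0$. For a smooth function $f:\TT\to\R$, put
\[
\mathcal{L}_f(B,\Psi)=\mathcal{L}(B,\Psi)+f(x(B)).
\]
This is a tame perturbation \cite[Section 11.1]{KM}, and $\mathcal{L}_f$ is fully gauge invariant because $\spin_L$ is torsion. After a gauge transformation we may write $B=B_x+b$ with $b$ coexact. The critical point equations are then
\begin{equation}\label{SW}
D_B\Psi=0,\qquad \rho(*db)+(\Psi\Psi^*)_0+\kappa J=0,\qquad\text{where }\ \kappa=\frac{f'(x)}{\pi\operatorname{vol}(M_\varphi)} .
\end{equation}

\begin{prop}\label{crit}
If $f'(r_j)>0>f'(-r_j)$ for all $j$, then every solution of \eqref{SW} has $\Psi=0$.
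\end{prop}
\begin{proof}
Write $\Psi=\alpha+\beta$ according to the splitting $S=S^+\oplus S^-$, so that
\[
(\Psi\Psi^*)_0=\tfrac12(|\alpha|^2-|\beta|^2)J+\alpha\beta^*+\beta\alpha^* .
\]

\emph{Step 1: the components decouple.} By \eqref{SW}, the Weitzenb\"ock formula reads
\[
D_B^2=\nabla_B^*\nabla_B+\tfrac14\mathrm{scal}+\kappa J+(\Psi\Psi^*)_0 .
\]
On the right, only the term $\alpha\beta^*+\beta\alpha^*$ mixes $S^+$ with $S^-$. Since $D_B\beta=-D_B\alpha$, we get
\[
-\|D_B\alpha\|^2=\langle D_B^2\alpha,\beta\rangle_{L^2}=\int|\alpha|^2|\beta|^2 .
\]
Both sides must vanish. Hence $D_B\alpha=D_B\beta=0$, and the second equation in \eqref{SW} becomes
\[
*db=-w\,\theta,\qquad\text{where }\ w=\tfrac12(|\alpha|^2-|\beta|^2)+\kappa .
\]

\emph{Step 2: rescaling removes $b$.} The form $*db$ is coclosed and orthogonal to $\theta$, so $\partial_tw=0$ and $\int w=0$. Let $u$ be a real function with $d^*du=w$. Then $\partial_tu$ is harmonic and has integral zero, so it vanishes. As $\theta$ is parallel, it follows that $u\theta$ is coclosed and that $(*d)^2(u\theta)=w\theta$. The coexact form $b+*d(u\theta)$ is therefore closed, hence zero. Since $du$ is pointwise orthogonal to $\theta$, this gives
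\[
\rho(b)=\rho(du\wedge\theta)=\rho(du)J .
\]
Consequently
\[
D_x(e^{u}\alpha)=e^{u}D_B\alpha=0,\qquad D_x(e^{-u}\beta)=e^{-u}D_B\beta=0 .
\]

\emph{Step 3: the sign is wrong.} The equality $\int w=0$ says that
\[
\|\alpha\|^2-\|\beta\|^2=-\tfrac2\pi f'(x).
\]
If $\alpha\ne0$, then Step 2 and Lemma \ref{kernel} give $x=r_j$ for some $j$, and $\beta=0$. The left side is then positive and the right side is negative. If $\beta\neq0$, they give $x=-r_j$ and $\alpha=0$, and the signs are again opposite.
\end{proof}

\subsection{The choice of perturbation}\label{choice}
From now on, $f$ is a Morse function with maxima $P$, minima $Q$, and critical values
\[
f(c)=\nu(c)+\tfrac12\ind(c)\qquad(c\in P\cup Q),
\]
where $\ind$ is the Morse index. Such a function exists because $\nu(p^\pm)\le\nu(p)$. Each jump of $\nu$ lies between a minimum on its lower side and a maximum on its upper side, so Proposition \ref{crit} applies.

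The critical points of $\mathcal{L}_f$ are thus the $[B_c,0]$ with $c\in P\cup Q$, and their critical values are the $f(c)$. Since $\nu$ takes integer values,
\begin{equation}\label{energy}
\nu(c')>\nu(c)\quad\Longrightarrow\quad\mathcal{L}_f(B_{c'},0)>\mathcal{L}_f(B_c,0).
\end{equation}
These critical points are non-degenerate in the blow-down. Indeed, the Hessian is the direct sum of a positive multiple of $f''(c)$, the operator $*d$ on coexact forms, and $D_c$.

On reducible configurations the flow splits into the downward gradient flow of $f$ and the linear equation $\dot b=-{*db}$, whose only bounded solution is zero. So the non-constant reducible trajectories in the blow-down are the arcs $\gamma_p^\pm$. They are transversely cut out among reducibles, and they cannot break.

We now add a small generic perturbation, which makes the Dirac spectra at the critical points simple and the moduli spaces regular \cite[Chapters 12 and 15]{KM}. By compactness and the implicit function theorem, the non-degenerate picture above persists when this perturbation is small enough. There is one critical point near each $[B_c,0]$, and there are no others. It is reducible, since by uniqueness it is fixed by the constant gauge transformations. The non-constant reducible trajectories in the blow-down still correspond bijectively to the arcs $\gamma_p^\pm$. The spectral flows and the strict inequalities \eqref{energy} are unchanged. We fix such a perturbation and keep the same notation.

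\subsection{Trajectories}
In the blow-up there is one critical point over $c$ for each eigenvalue of the perturbed Dirac operator. It is called stable if the eigenvalue is positive, and unstable otherwise. List these points in increasing order of eigenvalue as $e_{c,n}$, $n\in\Z$, numbered so that
\begin{equation}\label{stable}
e_{c,n}\text{ is stable}\quad\Longleftrightarrow\quad n\ge-\nu(c).
\end{equation}
By Lemma \ref{kernel}, this numbering absorbs the spectral flow: following the $n$th eigenvalue along any path from $c$ to $c'$ leads to the $n$th eigenvalue. Put
\[
\ell=\ind(c)-\ind(c')+2(n-n').
\]
The dimension formulas of \cite[Sections 14.4--14.6]{KM} then say the following about parametrized trajectories from $e_{c,n}$ to $e_{c',n'}$.
\begin{itemize}
\item The reducible trajectories form a manifold of dimension $\ell$.
\item If $e_{c,n}$ is unstable and $e_{c',n'}$ is stable, the space of all trajectories is a manifold with boundary, of dimension $\ell+1$. In every other case all trajectories are reducible.
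\end{itemize}

\begin{prop}\label{traj}
No trajectory runs from an unstable critical point to a stable one. In particular, all trajectories are reducible.
\end{prop}
\begin{proof}
Suppose that one runs from an unstable $e_{c,n}$ to a stable $e_{c',n'}$. Translation acts freely on its moduli space, so $\ell+1\ge1$. The Morse indices differ by at most one, so $n\ge n'$. By \eqref{stable},
\[
-\nu(c)>n\ge n'\ge-\nu(c').
\]
By \eqref{energy} the functional is then larger at $c'$ than at $c$, which is impossible for a downward gradient flow.
\end{proof}

\section{The Floer chain complex}\label{chain}

\begin{proof}[Proof of Theorem \ref{main}]
The reducible complex $\bar C$ has a summand $\Gamma_c\,e_{c,n}$ in degree $\ind(c)+2n$ for each $c$ and $n$. Its differential $\bar\partial$ counts the unparametrized reducible trajectories with $\ell=1$. The chain map $U$ evaluates a generator of $H^2(\mathbb{CP}^\infty)$ on the reducible moduli spaces with $\ell=2$.

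Since there are no irreducible critical points, $\check C$ is spanned by the stable generators. Its differential and its $U$-map are the stable-to-stable components of these two maps, plus correction terms. Each correction term has a factor counting trajectories from unstable to stable points \cite[Sections 22.1, 22.6 and 25.3]{KM}, and so vanishes by Proposition \ref{traj}. It remains to compute $U$ and $\bar\partial$ on $\bar C$.

\emph{The map $U$.} If $\ell=2$, the two Morse indices agree, so the trajectory is constant in the blow-down. Thus $c'=c$ and $n'=n-1$. The moduli space is the projective line spanned by the two eigenlines, with those two points removed. The generator of $H^2(\mathbb{CP}^\infty)$ evaluates to $\pm1$ on this line. We choose the signs of the generators so that $Ue_{c,n}=e_{c,n-1}$.

\emph{The differential.} If $\ell=1$, the trajectory lies over one of the arcs $\gamma$, from $p\in P$ to $q\in Q$, and $n'=n$. We claim that there is exactly one such trajectory for each $\gamma$ and $n$.

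The lifts of $\gamma$ to the blow-up are the non-zero solutions, up to scale, of the linear equation
\[
\Big(\frac{d}{ds}+D_{\gamma(s)}\Big)\psi=0
\]
that grow at most exponentially. Their limits are determined by their exponential rates at the two ends \cite[Section 14.6 and Chapter 33]{KM}. The solutions that run from some $e_{p,n_1}$ to some $e_{q,n_2}$ with $n_1\le n\le n_2$, together with zero, form the kernel $W$ of this operator on exponentially weighted spaces. Because the numbering absorbs the spectral flow, its complex index is the same as for a constant path, namely $1$. Hence $W\ne0$.

A non-zero element of $W$ lies in a moduli space of dimension $1+2(n_1-n_2)\geq1$, so it has $n_1=n_2=n$. Thus $\mathbb{P}(W)$ is exactly the set of lifts from $e_{p,n}$ to $e_{q,n}$. It is zero-dimensional by regularity, so it is a single point. This proves the claim, and shows that
\[
\bar\partial(v\,e_{p,n})=\pm\,\Gamma(\gamma_p^+)v\;e_{p^+,n}\ \pm\ \Gamma(\gamma_p^-)v\;e_{p^-,n}.
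\]

\emph{Signs.} The sign attached to an arc does not depend on $n$, because $U$ commutes with $\bar\partial$ for every $\Gamma$. Going around $\TT$ and changing the signs of whole towers, we can make the signs agree with \eqref{diff} on all arcs but one. Suppose that the last sign disagreed. Then $\bar C$ with trivial rational coefficients would be a sum of copies of the Morse complex of a circle with monodromy $-1$, which is acyclic. But $\overline{\mathit{HM}}_*(Y,\spin;\mathbb{Q})\ne0$ for every closed oriented three-manifold $Y$ and torsion spin$^c$ structure $\spin$ (\cite[Section 35.1]{KM}; see also \cite{LME}). So all the signs agree.

Finally, identify the stable generator $e_{c,n}$ with $U^{-n-\nu(c)}\in\T_{\ind(c)-2\nu(c)}$. The stable-to-stable component of $e_{p,n}\mapsto e_{q,n}$ becomes multiplication by $U^{\nu(p)-\nu(q)}$, which gives \eqref{diff}.
\end{proof}

\section{Computations}\label{comp}

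\begin{proof}[Proof of Corollary \ref{homology}]
Give $\TT$ the cell structure with vertices $Q$ and one edge through each point of $P$. The cells whose marked point has $\nu<-n$ form a subcomplex, which is a deformation retract of $A_n$. By \eqref{stable}, the part of $\check C$ in degrees $2n$ and $2n+1$ is the cellular chain complex of $\TT$ relative to this subcomplex. The map $U$ is the projection from one relative complex to the next.
\end{proof}

We finish by recovering the groups described in \cite[Theorems 0.2 and 0.3]{Lin1}.

\begin{example}
Let $\Gamma$ have fibre $\R$ and non-trivial monodromy, as is the case for the systems $\Gamma_\eta$ with $[\eta]\neq0$. Then $H_*(\TT;\Gamma)=0$, so the Floer homology is $\bigoplus_nH_0(A_n;\Gamma)$. It has one dimension for each component of each $A_n\ne\TT$. Such a component ends on the right at some $r_j$, and $r_j$ is such an end for exactly $m_j$ values of $n$. The total dimension is therefore $\sum m_j=h^0(L)$.

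For $k\ge1$, the cokernel of $U$ has one dimension for each arc on which $\nu$ has a local minimum. The number of cyclic summands over $\R[U]$ is thus one more than the number of sign changes in $r_1,\dots,r_k$.
\end{example}

\begin{example}
For $\Gamma=\Z$, the exact sequences of the pairs $(\TT,A_n)$ give
\[
\HMt_\bullet(M_\varphi,\spin_L)\cong\T_{-2\min\nu}\oplus\T_{1-2\max\nu}\oplus\bigoplus_n\ker\big(H_0(A_n)\to\Z\big),
\]
with the $n$th kernel in degree $2n+1$. The splitting is $U$-equivariant: it comes from the maps $H_1(\TT,A_n)\to H_1(\TT,\TT\setminus\{p\})$ for $A_n\neq\TT$, where $p\in P$ maximizes $\nu$.
\end{example}

\end{document}
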